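\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\def\k{\Bbbk}\def\K{\mathbb{K}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\N{\mathbb{N}}
\def\di{\partial}\def\ep{\epsilon}\def\al{\alpha}\def\si{\sigma}
\def\cA{\mathscr A}\def\cG{\mathscr G}\def\cK{\mathscr K}\def\cL{\mathscr L}\def\cR{\mathscr R}
\def\RpX{R^{\oplus p}_X}\def\RpXt{R^{\oplus p}_{X,t}}\def\RpYt{R^{\oplus p}_{Y,t}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\title[The Thom--Levine criterion in arbitrary characteristic]
{A short proof of the Thom--Levine criterion for unfoldings in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
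\begin{abstract}
Take an unfolding of a (formal/analytic/algebraic) map-germ $X\to(\k^p,o)$ over any field.
Kerner proved the Thom--Levine criterion, ``triviality vs infinitesimal triviality'',
in this setting, for right/contact/left-right equivalence. I give a shorter proof of his full statement.
\begin{itemize}
\item One identity over the dual numbers replaces the tangent space computations, for all three groups.
\item The analytic left-right trivialization is given by Taylor's formula, with no Baker--Campbell--Hausdorff series.
\item All the parameters are treated at once.
\end{itemize}
Beyond the elementary properties of power series, only the classical Artin approximation is used.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
When can a family of map-germs $f_t$ be made constant by right ($\cR$), contact ($\cK$) or left-right ($\cA$)
transformations? Over $\R$ and $\C$ the Thom--Levine criterion answers: exactly when the derivatives $\di_{t_i}f_t$
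are tangent to the orbit. The textbook proofs follow the flows of vector fields, \cite{Martinet}, \cite{GLS}, \cite{MN}.

Kerner extended this criterion to any field, to singular sources, and to formal, analytic and algebraic germs,
\cite[Theorem 4.3]{K.Unf}. In positive characteristic the unfolding has to be ``separable''.
This is the central theorem of \cite{K.Unf}. The results there on factorization, on stability, and of Mather--Yau type
in characteristic zero are deduced from it. I know of no other proof in this generality.

The proof in \cite{K.Unf} first reduces to one parameter. It checks, group by group, that infinitesimal triviality
is invariant under equivalence. A second set of computations shows that it follows from triviality.
An induction then gives a formal trivialization, and for $\cR,\cK$ one concludes by Artin approximation.

For analytic $\cA$-equivalence such approximation fails in general, see \cite[\S1.3]{K.AP} and the references there.
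(The later theorems of \cite{K.AP} need a finiteness condition on an analytic map, so they give no shortcut.)
For this case \cite{K.Unf} adds a second copy of the parameter and multiplies exponentials of vector fields.
This needs three inputs from \cite{K.Orb}: the Baker--Campbell--Hausdorff formula, its convergence for
analytic derivations, and an algebraic Thom--Levine lemma.

Below I keep Kerner's order-by-order elimination and his use of Artin approximation.
Everything else is replaced by two formulas, \eqref{Eq.Conjugation} and \eqref{Eq.Taylor}.
No result of \cite{K.Unf}, \cite{K.Orb}, \cite{K.AP} is used.

\subsection{The structure of the paper}
\begin{enumerate}[\S 1]\setcounter{enumi}{1}
\item fixes the rings, the groups and the standing assumption on $X$.
\item restates infinitesimal triviality as the equivalence of $f_t$ and $f_{t+\ep}$, with $\ep^2=0$.
Its invariance becomes a conjugation. The implication ``trivial $\Rightarrow$ infinitesimally trivial'' is a special case.
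This use of dual numbers is borrowed from group schemes and connections, \cite[II.4]{DG}, \cite[\S2]{BO}.
\item states and proves the theorem. Steps 1--3 are Kerner's argument, run in all the parameters together.
Step 4 uses the Taylor morphism of differential algebra, see e.g. \cite{SU}, \cite{LST}.
This is a relative of the series in Zariski's lemma, \cite{Zariski}, and it converges by Cauchy's estimates.
The point is that it needs no commutativity of derivations and is compatible with maps.
So the source and the target are straightened by the same formula.
\end{enumerate}
The appendix is not used in the proof. It compares our standing assumption with the $jet_0$-condition
of \cite{K.Unf}, and shows that no generality is lost.

\section{Notations and conventions}
\subsection{Rings and germs}\label{Sec.Rings}
\begin{enumerate}[\bf i.]
\item Fix a field $\k$. For a tuple of variables $z$, let $S_z$ be $\k[[z]]$, $\k\{z\}$ or $\k\langle z\rangle$,
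the same type throughout. (In the analytic case $\k$ is a complete normed field.)
Take $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_p)$, $t=(t_1,\dots,t_r)$, and an ideal $J\subseteq(x)^2\subset S_x$,
generated by the entries of a column $q(x)$. Put
\[
R_X=S_x/J,\qquad R_Y=S_y,\qquad \K=S_t,\qquad R_{X,t}=S_{x,t}/(J),\qquad R_{Y,t}=S_{y,t}.
\]
Maps from $X=Spec(R_X)$ to $(\k^p,o)$ are the elements of $(x)\cdot\RpX$.
We write $\di_i:=\di_{t_i}$, and $\al\in\N^r$ is a multi-index.

\item These rings are local and Noetherian. By Krull's intersection theorem, their $\k$-algebra homomorphisms act by
substitution, their $\k$-derivations obey the chain rule, and the expansion in $t$ embeds $R_{X,t}$ into $R_X[[t]]$.

A $\K$-algebra endomorphism of $R_{X,t}$ (or of $R_{Y,t}$) that is the identity modulo $(t)$ is an automorphism.
Indeed, it is surjective by the inverse function theorem, and hence injective by Noetherianity.

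\item {\bf Artin approximation}, \cite{Artin68}, \cite{Artin69}, \cite[Theorem 1.1]{DL}.
Let $E(z,w)$ be a finite tuple of elements of $S_{z,w}$. If the system $E(z,w(z))=0$ has a solution with entries in
$(z)\cdot\k[[z]]$, then it has one with entries in $(z)\cdot S_z$.
(To apply this we first subtract from the unknowns the constant terms of the formal solution.)
\end{enumerate}

\subsection{The groups $\cG_t$ and their tangent spaces}\label{Sec.Groups}
\begin{enumerate}[\bf i.]
\item Let $\cR_t$ be the group of $\K$-algebra automorphisms $\Phi$ of $R_{X,t}$ with $\Phi\equiv Id$ mod $(t)$.
Let $\cL_t$ be the group of tuples $\psi(y,t)\in\RpYt$ with $\psi\equiv y$ mod $(t)$, under composition.
Let $U$ run over the $p\times p$ matrices over $R_{X,t}$ with $U\equiv 1$ mod $(t)$.
The groups and their (extended) tangent spaces act on $f\in(x,t)\cdot\RpXt$ as follows.
\[
\begin{array}{c|c|c|c|c}
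\cG& g\in\cG_t& gf&\xi\in T_{\cG_t}&\xi f\\\hline
\cR&\Phi&\Phi(f)&\xi_X&\xi_X(f)\\
\cK&(U,\Phi)&U\cdot\Phi(f)&(u,\xi_X)&u\cdot f+\xi_X(f)\\
\cA&(\psi,\Phi)&\psi(\Phi(f),t)&(\eta,\xi_X)&\eta(f,t)+\xi_X(f)
\end{array}
\]
Here $\xi_X\in Der_\K(R_{X,t})$, $u\in Mat_{p\times p}(R_{X,t})$ and $\eta\in\RpYt$.
The same formulas without $t$ define $T_\cG$.

(The full contact group has the same orbits. Indeed, a tuple $\psi(x,y,t)\equiv y$ mod $(t)$ that vanishes at $y=0$
equals $U(x,y,t)\cdot y$, with $U\equiv1$ mod $(t)$. On a given $f$ it acts as the matrix $U(x,f,t)$.)

\item Take $f_o\in(x)\cdot\RpX$ and $\xi\in T_{\cG_t}$. The table shows:
\begin{itemize}
\item if $f\equiv f_o$ mod $(t)^d$, then $\xi f\equiv\xi f_o$ mod $(t)^d$;
\item each coefficient in the $t$-expansion of $\xi f_o$ lies in $T_\cG f_o$. (Expand $\xi$ in $t$.)
\end{itemize}

\item {\bf The standing assumption.} {\em Every $\xi_X\in Der_\k(R_X)$ is integrable: for one parameter $s$ there
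exists $\Phi_s\in\cR_s$ with $\Phi_s(x)\equiv x+s\,\xi_X(x)$ mod $(s)^2$.}

This is the $jet_0$-condition in the form in which the proof in \cite{K.Unf} invokes it, see Appendix \ref{Sec.Appendix}.
It is obvious for $J=0$. In general it is enough to find $\Phi_s$ over $R_X[[s]]$, by Artin approximation for the system
$q(x+s\,\xi_X(x)+s^2a)=B\cdot q(x)$ with unknowns $a,B$.
In particular the assumption always holds for $char(\k)=0$, where one has $e^{s\xi_X}$.

\item Given $\xi\in T_\cG$ and $\al\ne0$, define $g_{\xi,\al}\in\cG_t$ by $\Phi(x)=\Phi_s(x)|_{s=t^\al}$, together with
$U=1+t^\al u$, resp. $\psi=y+t^\al\eta$. Then $g_{\xi,\al}\equiv Id$ mod $(t)^{|\al|}$, and for any $f\equiv f_o$ mod $(t)$:
\begin{equation}\label{Eq.Move}
g_{\xi,\al}f\equiv f+t^\al\cdot\xi f_o\quad \text{mod } (t)^{|\al|+1}.
\end{equation}
\end{enumerate}

\section{Unfoldings over the dual numbers}
An unfolding of a map $f_o$ is a map $F=(f,t)$, where $f=f(x,t)\in\RpXt$ and $f|_{t=o}=f_o$. We identify $F$ with $f$.
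Two unfoldings are equivalent if they lie in one $\cG_t$-orbit.

\begin{Definition} The unfolding $f$ is called
\begin{itemize}
\item trivial if $gf=f_o$ for some $g\in\cG_t$;
\item formally trivial if this holds over the completed rings;
\item infinitesimally trivial if $\di_1f,\dots,\di_rf\in T_{\cG_t}f$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{Thm.Invariance}
If $f$ is infinitesimally trivial, then so is $gf$, for every $g\in\cG_t$.
\end{Lemma}
\begin{proof}
Adjoin to $t$ one more parameter $\ep$, with $\ep^2=0$. The definitions of \S\ref{Sec.Groups}.i give a group
$\cG_{t,\ep}\supset\cG_t$. Its elements $h$ with $h\equiv Id$ mod $(\ep)$ are exactly those with components
$Id+\ep\xi_X$ and $1+\ep u$, resp. $y+\ep\eta$, for some $\xi\in T_{\cG_t}$. They act by $hf=f+\ep\cdot\xi f$.

Fix $i$ and let $\si$ be the substitution $t_i\to t_i+\ep$. It is well defined, as $q$ does not involve $t$.
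We have $f^\si=f+\ep\cdot\di_if$. Therefore
\begin{equation}\label{Eq.Shift}
\di_if\in T_{\cG_t}f\quad\Longleftrightarrow\quad f^\si=hf\ \text{ for some }h\in\cG_{t,\ep}\text{ with }h\equiv Id\text{ mod }(\ep).
\end{equation}
Being an automorphism of the ring of parameters, $\si$ also applies to the series that define $g$.
This gives $g^\si\in\cG_{t,\ep}$, with $g^\si\equiv g$ mod $(\ep)$ and $(gf)^\si=g^\si f^\si$. Hence
\begin{equation}\label{Eq.Conjugation}
(gf)^\si=(g^\si hg^{-1})(gf),\qquad\text{where}\quad g^\si hg^{-1}\equiv Id\text{ mod }(\ep).
\end{equation}
Now apply \eqref{Eq.Shift} to $gf$.
\end{proof}

\section{The triviality criterion}
\subsection{The statement}
In positive characteristic the derivatives $\di_i$ kill some monomials $t^\al$. For this reason infinitesimal triviality alone
does not imply triviality, \cite[Example 4.1]{K.Unf}.

\begin{Definition}
An unfolding is called $\cG$-inseparable if, for some $d\ge1$, it is equivalent to an unfolding
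\begin{equation}\label{Eq.Leading}
f\equiv f_o+\sum\nolimits_{|\al|=d}t^\al f_\al\quad\text{mod }(t)^{d+1},\qquad f_\al\in\RpX,
\end{equation}
in which $f_\al\notin T_\cG f_o$ for some $\al$ whose entries all vanish in $\k$. Otherwise it is $\cG$-separable.
\end{Definition}
For $char(\k)=0$ separability is automatic. For $r=1$ this is \cite[Definition 4.2]{K.Unf}.
For $r>1$ one can also read the exponent in that definition as the total degree. That makes fewer unfoldings separable,
so the theorem below covers that reading too.

The map $f_o$ is {\em $\cA_t$-finitely determined} (as an element of $\RpXt$) if, for some $N$, every element of
$f_o+(x,t)^N\cdot\RpXt$ is sent to $f_o$ by a pair of $\K$-linear automorphisms of the source and the target.

\begin{Theorem}[Kerner, {\cite[Theorem 4.3]{K.Unf}}]\label{Thm.Main}
Let $R_X$ be as in \S\ref{Sec.Rings}.i and \S\ref{Sec.Groups}.iii, and let $\cG$ be one of $\cR,\cK,\cA$.
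Let $f$ be an unfolding of $f_o$, with any number of parameters.
\begin{enumerate}[\bf 1.]
\item If $f$ is trivial, then $f$ is infinitesimally trivial.
\item If $f$ is infinitesimally trivial and $\cG$-separable, then $f$ is formally trivial. It is trivial in each of the following cases:
\begin{enumerate}[\bf a.]
\item $\cG=\cR$ or $\cG=\cK$;
\item $\cG=\cA$ and $f_o$ is $\cA_t$-finitely determined;
\item $\cG=\cA$, $char(\k)=0$ and $R_X=\k\{x\}/J$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\subsection{The proof}
The constant unfolding is infinitesimally trivial. Thus part 1 is a special case of Lemma \ref{Thm.Invariance}. We prove part 2.

\medskip\noindent{\bf Step 1. (Formal triviality.)}
Suppose $f$ has been brought by $\cG_t$ to the form \eqref{Eq.Leading}. For $d=1$ this is no condition.
By Lemma \ref{Thm.Invariance} we have $\di_if=\xi_if\equiv\xi_if_o$ mod $(t)^d$, for some $\xi_i\in T_{\cG_t}$.
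Compare the terms of degree $d-1$ in $t$, using \S\ref{Sec.Groups}.ii:
\[
\al_i\cdot f_\al\in T_\cG f_o\qquad\text{for all $i$ and all $|\al|=d$.}
\]
If some $\al_i$ is non-zero in $\k$, this gives $f_\al\in T_\cG f_o$. For the remaining $\al$ the same holds by separability.
Write $f_\al=-\zeta_\al f_o$, with $\zeta_\al\in T_\cG$. Put $g_d:=\prod_{|\al|=d}g_{\zeta_\al,\al}\in\cG_t$, in any order.
By \eqref{Eq.Move} we get $g_df\equiv f_o$ mod $(t)^{d+1}$. Thus, by induction, the original unfolding satisfies
\begin{equation}\label{Eq.Approximate}
g_d\cdots g_1f\equiv f_o\ \text{ mod }(t)^{d+1},\qquad g_d\equiv Id\ \text{ mod }(t)^d,\qquad\text{for all }d\ge1.
\end{equation}
The series that define $g_d\cdots g_1$ converge $(t)$-adically. Their limit is a formal trivialization.

\medskip\noindent{\bf Step 2. (Case a.)}
Take representatives of $f,f_o$ over $S_{x,t}$. Put $\phi=x+\sum t_ia_i$ and $U=1+\sum t_iM_i$, with $U=1$ for $\cG=\cR$.
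By Step 1 the system
\[
q(\phi)=B\cdot q(x),\qquad\qquad U\cdot f(\phi,t)=f_o(x)+B'\cdot q(x)
\]
has a formal solution $a_i,M_i,B,B'$. By Artin approximation it has a solution over $S_{x,t}$.
The first equation and \S\ref{Sec.Rings}.ii show that $x\to\phi$ defines an element $\Phi\in\cR_t$.
The second equation reads $U\cdot\Phi(f)=f_o$.

\medskip\noindent{\bf Step 3. (Case b.)}
Take $d=N$ in \eqref{Eq.Approximate} and apply determinacy. We get $gf=f_o$ for a pair $g$ of $\K$-linear automorphisms.
The restriction $g_o:=g|_{t=o}$ fixes $f_o$. Hence $g_o^{-1}g\in\cA_t$ trivializes $f$.

\medskip\noindent{\bf Step 4. (Case c.)}
Write $\di_if=\xi_{X,i}(f)+\eta_i(f,t)$. Define the derivations
\[
D_i:=\di_i-\xi_{X,i}\ \text{ of }R_{X,t},\qquad\qquad E_i:=\di_i+\sum\nolimits_j\eta_{ij}\di_{y_j}\ \text{ of }R_{Y,t}.
\]
Then $D_if=\eta_i(f,t)$. By the chain rule, $D_i\big(b(f,t)\big)=(E_ib)(f,t)$ for all $b\in R_{Y,t}$.
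Put $D^\al:=D_1^{\al_1}\cdots D_r^{\al_r}$, in this order, and define
\begin{equation}\label{Eq.Taylor}
\tau_D:R_{X,t}\to R_X[[t]],\qquad\qquad \tau_D(a):=\sum\nolimits_\al\frac{t^\al}{\al!}\cdot(D^\al a)|_{t=o}.
\end{equation}
Leibniz's rule, applied to $D_r,\dots,D_1$ in turn, gives
$\frac{D^\al(ab)}{\al!}=\sum_{\beta+\gamma=\al}\frac{D^\beta a}{\beta!}\cdot\frac{D^\gamma b}{\gamma!}$.
(The $D_i$ need not commute.) Thus $\tau_D$ is a ring homomorphism. It is the identity modulo $(t)$.
It fixes $\K$, because $D_i=\di_i$ on $\K$. Define $\tau_E$ in the same way and put $\psi:=\tau_E(y)$.
As $D^\al f=(E^\al y)(f,t)$, we get
\[
\tau_D(f)=\sum\nolimits_\al\frac{t^\al}{\al!}\cdot(E^\al y)(f_o,o)=\psi(f_o,t).
\]
It remains to check that the series $\tau_D(a)$ and $\tau_E(b)$ converge. Then $\tau_D\in\cR_t$ and $\psi\in\cL_t$,
by \S\ref{Sec.Rings}.ii, and $(\psi^{-1},\tau_D)\in\cA_t$ trivializes $f$.

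The check is the same for $D$ and $E$. Lift $a$ and the coefficients of the $D_i$ to $\k\{x,t\}$.
Put $z=(x,t)$ and use the submultiplicative norms $\|\sum b_mz^m\|_\rho:=\sum|b_m|\rho^{|m|}$.
Fix $\rho>0$ for which $a$ and all these coefficients have finite norm. Let $C$ be the sum of the norms of the coefficients.
Put $\nu:=|\al|\ge1$.
\begin{itemize}
\item Let $\k$ be archimedean, so that we can take $\k=\R,\C$ with the usual norm.
The inequality $m(\rho'-\delta)^{m-1}\delta\le(\rho')^m$ gives $\|D_ib\|_{\rho'-\delta}\le\frac C\delta\|b\|_{\rho'}$ for $0<\delta<\rho'\le\rho$.
Apply this $\nu$ times with $\delta=\frac{\rho}{2\nu}$ to get $\|D^\al a\|_{\rho/2}\le(2C\nu/\rho)^\nu\|a\|_\rho$.
In addition, $\nu^\nu/\al!=\prod_i(\nu^{\al_i}/\al_i!)\le e^{r\nu}$.
\item Let $\k$ be non-archimedean. Integers have norm at most one, hence $\|D^\al a\|_\rho\le(C/\rho)^\nu\|a\|_\rho$.
In addition, $|\al!|\ge c^\nu$. Here $c=|\ell|$ if some (necessarily unique) prime $\ell$ has $|\ell|<1$, and $c=1$ otherwise.
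\end{itemize}
In both cases $\|D^\al a/\al!\|_{\rho/2}\le M^{|\al|}\|a\|_\rho$, with $M$ independent of $\al$.
So the (lifted) series \eqref{Eq.Taylor} has finite norm for every radius smaller than $\min(\rho/2,1/M)$. \qed

\appendix
\section{Integrability vs the $jet_0$-condition}\label{Sec.Appendix}
Only the case $char(\k)=\ell>0$, $J\ne0$ is at issue. The $jet_0$-condition of \cite[\S2.1]{K.Unf} concerns derivations $\xi$
whose coefficients $\xi(x_j)$ vanish to second order. It asks for an automorphism $x\to x+\xi(x)+h$, with the entries of $h$ in
the square of the ideal of these coefficients. It is worded for $R_X$, but is applied to $R_{X,t}$.

When imposed on $R_{X,t}$, it applies to $t_1^2\xi$ for any $\xi\in Der_\k(R_X)$. It then implies our standing assumption, by part 1 below.
When imposed on $R_X$ alone, it does not suffice for the theorem, by Example \ref{Ex.Literal}.

\begin{Proposition}
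\begin{enumerate}[\bf 1.]
\item Suppose for each $\xi\in Der_\k(R_X)$ there exists $\Theta\in\cR_s$ with $\Theta(x)\equiv x+s^2\xi(x)$ mod $(s)^3$.
Then all the derivations of $R_X$ are integrable.
\item If $R_X=\k[[x]]/J$ has a non-integrable derivation, then part 2 of Theorem \ref{Thm.Main} fails for $R_X$ and $\cG=\cR$.
\end{enumerate}
\end{Proposition}
Substitutions $s\to s^j$, as used below, are a standard tool for integrable (Hasse--Schmidt) derivations,
see e.g. \cite{Tirado}, \cite{Miyamoto}.
\begin{proof}
{\bf 1.} Let $H_m$ be the group of $\k[s]$-algebra automorphisms of $R_X[s]/(s^m)$ that are the identity modulo $(s)$.
Thus $H_2=Der_\k(R_X)$. By \S\ref{Sec.Groups}.iii it is enough to prove that $H_{m+1}\to H_m$ is onto for all $m\ge2$.
By induction on $m$, each derivation $\zeta$ is the linear term of some $\Psi_\zeta\in H_m$.

Take $\Psi\in H_m$, with linear term $\xi$, and the corresponding $\Theta$, viewed in $H_{2m+1}$.
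Then $\Psi(s^2)\in H_{2m}$ agrees with $\Theta$ modulo $(s)^3$. Suppose they agree modulo $(s)^j$, with $3\le j<2m$.
Then $\Psi(s^2)\equiv\Theta+s^j\zeta$ mod $(s)^{j+1}$ for a derivation $\zeta$.
As $jm\ge2m+1$, the element $\Psi_\zeta(s^j)$ is defined in $H_{2m+1}$. Replacing $\Theta$ by $\Psi_\zeta(s^j)\Theta$ increases $j$.
On reaching $j=2m$, only even powers of $s$ occur in $\Theta|_{R_X}$. Thus $\Theta=\Psi'(s^2)$, where $\Psi'\in H_{m+1}$ lifts $\Psi$.

{\bf 2.} The Artin--Hasse series $A(z)=\exp(\sum_{j\ge0}z^{\ell^j}/\ell^j)=1+z+\cdots$ has $\ell$-integral coefficients.
For a non-integrable $\xi$ take the unfolding $f:=A(t\xi)(x)$ of the embedding $x:X\to(\k^n,o)$.
Then $\di_tf=\big(\sum_jt^{\ell^j-1}\xi^{\ell^j}\big)f$, and each $\xi^{\ell^j}$ is a derivation. So $f$ is infinitesimally $\cR$-trivial.
No $\Phi\in\cR_t$ satisfies $\Phi(f)\equiv x$ mod $(t)^2$, since $\Phi^{-1}$ would integrate $\xi$.
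Hence $f$ is non-trivial. It is also separable, as only $d=1$ can occur in \eqref{Eq.Leading}.
\end{proof}

\begin{Example}\label{Ex.Literal}
Let $R_X=\k[[x]]/(x^\ell)$, with one variable $x$. Any $c\in(x)^2$ gives an automorphism $x\to x+c$.
Thus $R_X$ itself satisfies the $jet_0$-condition. But $\Phi(x)^\ell=0$ forces $\Phi(x)\in(x)$ for each $\Phi\in\cR_t$,
so $\di_x$ is not integrable. The unfolding $x+t$ is separable and infinitesimally $\cR$-trivial, yet not $\cR$-trivial.
\end{Example}

\end{document}
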